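\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\H}{\mathrm{H}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\QH}{\mathrm{QH}}
\newcommand{\FC}{\mathrm{FC}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cK}{\mathcal{K}}

\title{Floer Gysin sequence for arbitrary Liouville fillings\\ of prequantization bundles}
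\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W$ be a Liouville filling of a prequantization bundle over $\Sigma$, and let $X\supset\Sigma$ be its symplectic cut. Bae, Kang and Kim constructed a Gysin sequence for the Rabinowitz Floer homology of $W$ when $X$ and $\Sigma$ are positively monotone. We construct such a sequence for every filling, over the integers, and give a closed formula for its connecting map. The formula involves only two-point Gromov--Witten invariants of spheres that have intersection number one with $\Sigma$. The same spheres compute the symplectic homology of $W$. As applications, we characterize the fillings whose symplectic homology vanishes, and we answer a question of Biran and Jerby on subcritical polarizations, with rational coefficients and no assumption on Chern classes.
\end{abstract}

\setcounter{tocdepth}{1}
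\tableofcontents

\section{Introduction}

Let $(X,\omega)$ be a closed connected symplectic manifold of dimension $2n$. Let $\iota:\Sigma\hookrightarrow X$ be a closed connected symplectic submanifold of codimension two with $\PD[\Sigma]=[K\omega]$ in $\H^2(X;\R)$ for some $K>0$. Then $X\setminus\Sigma$ is the interior of a Liouville domain $W$, and $Y=\partial W$ is the prequantization bundle over $\Sigma$ with Euler class $e_Y=-\iota^*\PD[\Sigma]$. By the symplectic cut construction, every Liouville filling of a prequantization bundle has this form up to Liouville homotopy.

Building on work of Diogo and Lisi \cite{DL}, Bae, Kang and Kim \cite[Theorem 1.1]{BKK} placed the Rabinowitz Floer homology $\SH_*(\partial W)$ in a Gysin sequence under the following hypothesis.
\begin{itemize}
\item[(H)] $c_1^{TX}=\tau_X\omega$ on $\pi_2(X)$ for some $\tau_X>K$.
\end{itemize}
Their connecting map is the quantum cap product with $e_Y$ plus a scalar. The hypothesis is used to control holomorphic spheres of every degree in $X$ and $\Sigma$. In this paper we remove (H), by showing that only spheres of degree one are needed.

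We call a pseudo-holomorphic sphere in $X$ a \emph{line} if its intersection number with $\Sigma$ is one. A line can be neither multiply covered nor broken. Hence, for a generic almost complex structure, lines with two marked points form a closed oriented manifold, whose components may have different even dimensions. Its two evaluation maps define
\[
L:=(\ev_2)_*\ev_1^!:\H_*(X)\longrightarrow\H_*(X).
\]
Thus $L$ sends a cycle to the cycle swept out by the lines that meet it. We write $L_\Sigma$ for the corresponding operator of $\Sigma$, and $\iota^!:\H_*(X)\to\H_{*-2}(\Sigma)$ for intersection with $\Sigma$. Let
\[
\Lambda:=\Z(\!(T^{-1})\!)
\]
be the ring of Laurent series in $T^{-1}$. Since nothing is assumed about $c_1^{TX}$, all groups are $\Z/2$-graded, with $T$ even. Floer homology includes orbits in all free homotopy classes.

\begin{theorem}\label{thm:gysin}
For every pair $(X,\Sigma)$ as above, $\SH_*(\partial W)$ is a $\Lambda$-module, and there is a long exact sequence of $\Lambda$-modules
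\[
\cdots\longrightarrow\H_{*+2}(\Sigma;\Lambda)\stackrel{\delta}{\longrightarrow}\H_*(\Sigma;\Lambda)\longrightarrow\SH_{*-n+2}(\partial W)\longrightarrow\H_{*+1}(\Sigma;\Lambda)\stackrel{\delta}{\longrightarrow}\cdots
\]
with the following properties.
\begin{enumerate}[(a)]
\item The connecting map is
\[
\delta=-\iota^!\,(1-T^{-1}L)^{-1}\,\iota_*=-\sum_{i\geq0}T^{-i}\,\iota^!L^i\iota_*.
\]
\item There is a class $\gamma\in\H^{\mathrm{even}}(\Sigma)$, defined in Section \ref{sec:lines}, such that for $x\in\H_*(\Sigma)$
\[
\delta(x)=\big(e_Y\cap x-T^{-1}L_\Sigma x\big)-T^{-1}\gamma\cap x+O(T^{-2}).
\]
The expression in parentheses is the quantum cap product with $e_Y$ up to first order.
\end{enumerate}
\end{theorem}

We deduce this from a computation of the symplectic homology of $W$. Let $j:\H_*(W)\to\H_*(W,\partial W)$ be the natural map, and set
\[
L_W:\H_*(W)\longrightarrow\H_*(X)\stackrel{L}{\longrightarrow}\H_*(X)\longrightarrow\H_*(X,\Sigma)\cong\H_*(W,\partial W).
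\]

\begin{theorem}\label{thm:SH}
For every pair $(X,\Sigma)$ as above, $\SH_*(W)$ is a $\Z[T]$-module, and there is a long exact sequence of $\Z[T]$-modules
\[
\cdots\longrightarrow\H_*(W)[T]\xrightarrow{\;Tj-L_W\;}\H_*(W,\partial W)[T]\longrightarrow\SH_{*-n}(W)\longrightarrow\H_{*-1}(W)[T]\longrightarrow\cdots.
\]
Moreover, $\SH_*(\partial W)\cong\SH_*(W)\otimes_{\Z[T]}\Lambda$.
\end{theorem}

Both theorems hold, with the same proofs, when $\Z$ is replaced by a field. The proofs use no virtual techniques.

\begin{remark}
The sequence in \cite{BKK} concerns contractible orbits and is $\Z$-graded. Remark \ref{rem:contractible} explains how to pass to those conventions. The description of the connecting map given there does not extend beyond (H). In Section \ref{sec:blowup} we give an example with $K=\tau_X$ in which $\SH_*(\partial W)$ has the $2$-adic numbers as a direct summand, and no map of the form ``quantum cap product plus $cT^{-1}$'' has the right cone. Even under (H), the two connecting maps need not agree term by term.
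\end{remark}

\begin{remark}
The closest earlier result without monotonicity is due to Ganatra and Pomerleano \cite{GP}. For projective pairs they construct a multiplicative spectral sequence converging to symplectic cohomology. They express its differential on the simple Reeb orbits through spheres meeting the divisor once, and conclude that it degenerates when these counts vanish \cite[Theorem 1.6, Corollary 1.7]{GP}. The special role of lines is thus their observation. Blakey \cite{Bla} studies the analogous splitting problem for Floer spectra. Theorem \ref{thm:SH} computes the limit of the spectral sequence whether or not it degenerates.

Periodicity of Rabinowitz Floer homology was proved by Uebele \cite{Ueb} for index-positive boundaries, and by Gathercole and Simeonov \cite{GS} for positively monotone compactifications, which may be orbifolds. For an anticanonical divisor in a monotone manifold, Pomerleano and Seidel \cite{PS1} showed that symplectic cohomology is a finitely generated module over a polynomial ring. Zhou \cite{Zho2} combines lines with Rabinowitz Floer homology to recognize $\CP^n$.
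\end{remark}

We turn to applications, which are proved in Section \ref{sec:cor}.

\begin{cor}\label{cor:vanishing}
With coefficients in a field $\F$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\SH_*(W;\F)=0$.
\item $L_W$ is an isomorphism.
\item The class $L[\pt]$ swept out by the lines through a point is not in the image of $\iota_*$.
\end{enumerate}
If they hold, then $\H^*(W;\F)$ is a Poincar\'e duality algebra.
\end{cor}

In particular, vanishing forces a nonzero Gromov--Witten invariant of lines through a point, so $X$ is uniruled and $K\omega(\pi_2(X))=\Z$. For earlier results deriving uniruledness or primitivity from vanishing or subcriticality, see \cite{Zho1,GSZ} and \cite[Corollary 1.4]{BKK}.

Let $\QH^*(\Sigma)=\H^*(\Sigma;\Q)\otimes\Q(\!(q)\!)$ be the quantum cohomology, in which a sphere of class $A$ has weight $q^{K\omega(A)}$. Biran and Jerby \cite[Section 10]{BJ} asked whether the hyperplane class of $\Sigma$ is invertible in quantum cohomology when $X\setminus\Sigma$ is subcritical. This is shown over $\Z$ in \cite[Corollary 1.4]{BKK}, provided that $c_1^{TW}$ vanishes on $\pi_2(W)$ and the scalar term of the connecting map is zero. Over $\Q$ we need neither assumption.

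\begin{cor}\label{cor:invertible}
Let $n\geq2$, and suppose that $W$ is a subcritical Weinstein domain. Then $[K\omega|_\Sigma]$ is invertible in $\QH^*(\Sigma)$. More generally, this holds if, with rational coefficients, $\SH_*(W)=0$, $j=0$, and $\H_i(W)=0$ for $i\geq2n-2$.
\end{cor}

The pair $(\CP^1,\pt)$ shows that $n\geq2$ is necessary. As a consequence, (H) can also be dropped from the rational version of \cite[Corollary 1.7]{BKK}.

\begin{cor}\label{cor:twist}
Suppose that $W$ is Weinstein and that the fibered Dehn twist along $\partial W$ is trivial in $\pi_0(\mathrm{Symp}_c(W))$. Then $[K\omega]$ is invertible in $\QH^*(X)$.
\end{cor}

The operator $T$ counts Floer cylinders in $X$ that meet $\Sigma$ exactly once, at a prescribed point of the domain. It is modelled on multiplication by the Borman--Sheridan class, see \cite{GP,PS1}. The use of Hamiltonians on $X$ that rotate the normal bundle of $\Sigma$, together with winding estimates at orbits on $\Sigma$, follows Pomerleano and Seidel \cite{PS2}, see also \cite{Sie}. Our main step is Proposition \ref{prop:square}, which says that $T$ and the continuation map form homotopy Cartesian squares. As in Beilinson's description of sheaves on the projective line \cite{Bei}, the Floer complexes of all slopes are then determined by two consecutive ones. For the slopes $\pm\frac12$, these are the Morse complexes of $(W,\partial W)$ and $W$. We do not treat the pair-of-pants product, or prequantization bundles without a filling.

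\section{Setup and preliminaries}

\subsection{A neighborhood of $\Sigma$}

We rescale $\omega$ so that $K=1$. Then every sphere has integral area, and lines are the holomorphic spheres of area one.

We use the normal form of \cite[Lemma 2.2]{DL}, see also \cite[Section 2.1]{BKK}, which involves no monotonicity. There is a primitive $\lambda$ of $\omega$ on $X\setminus\Sigma$ whose Liouville flow embeds $(0,1)\times Y$ with $\lambda=\rho\alpha$. Here $\rho$ is the first coordinate and $\alpha$ is a connection form whose Reeb field $R$ has period one. A neighborhood of $\Sigma$ is a disk bundle in a Hermitian line bundle $E\to\Sigma$ with $c_1^E=-e_Y$. On it $\rho=e^{-|\xi|^2}$, the form $\alpha$ comes from a unitary connection $\nabla$, and the Reeb flow is $\xi\mapsto e^{-2\pi it}\xi$. We write $\pi$ for the projection to $\Sigma$. A \emph{collar} is a closed disk subbundle $\{\rho\geq\rho_1\}$. Evaluating on a fiber disk shows that
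\begin{equation}\label{eq:thom}
[(\omega,\lambda)]\in\H^2(X,X\setminus\Sigma;\R)\ \text{ is the Thom class of }\Sigma.
\end{equation}

Fix a compatible almost complex structure $J_\Sigma$ on $\Sigma$ for which all lines in $\Sigma$ are regular. Let $J_E$ be the sum of its horizontal lift and the complex structure of the fibers. An $\omega$-compatible almost complex structure on $X$ is \emph{adapted} if it equals $J_E$ on a collar.

\subsection{Lines}\label{sec:lines}

A line contained in the collar is a line in $\Sigma$ together with a holomorphic section of a bundle of degree one. Its linearized operator is block triangular with surjective diagonal blocks, so it is regular. Any other line has injective points outside the collar. By \cite[Chapter 3]{MS} we can therefore fix an adapted $J_0$ for which all lines are regular.

Let $\mathcal L$ be the closed oriented manifold of unparametrized $J_0$-lines. Let $p:U\to\mathcal L$ be the universal $S^2$-bundle, with evaluation map $\ev:U\to X$. The manifold in the definition of $L$ is $U^{(2)}:=U\times_{\mathcal L}U$. By a cobordism argument, any regular almost complex structure gives the same $L$. We define $U_\Sigma$ and $U^{(2)}_\Sigma$ in the same way, using lines in $\Sigma$.

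The map $\ev$ is transverse to $\Sigma$. Indeed, a line not contained in $\Sigma$ meets it once and transversely, and the bundle $\mathcal O(1)$ normal to $\Sigma$ along a line in $\Sigma$ is generated by its sections. Put $Z:=\ev^{-1}(\Sigma)$, and let $\gamma\in\H^*(\Sigma)$ be Poincar\'e dual to $\ev_*[Z]$. By duality we also regard $j$ and $L_W$ as maps $\H^*(X,\Sigma)\to\H^*(W)$. Part (a) below is the degree one case of a familiar relation, compare \cite{Gat}.

\begin{lemma}\label{lem:lines}
\begin{enumerate}[(a)]
\item $\iota^!L\iota_*x=L_\Sigma x+\gamma\cap x$ for all $x\in\H_*(\Sigma)$.
\item The map $L_W:\H^*(X,\Sigma)\to\H^*(W)$ is $\H^*(X)$-linear.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The operator $L\iota_*$ is defined by the closed manifold $Z':=\ev_1^{-1}(\Sigma)\subset U^{(2)}$. A line with two distinct points on $\Sigma$ is contained in $\Sigma$. Hence $Z'\cap\ev_2^{-1}(\Sigma)$ is the union of the diagonal copy of $Z$ and $U_\Sigma^{(2)}$. Both have codimension two in $Z'$, and they meet in $U_\Sigma$, which has codimension four.

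Away from $U_\Sigma$, the map $\ev_2|_{Z'}$ is transverse to $\Sigma$ with positive sign. Along $Z$ we see this by moving the second marked point. Along $U_\Sigma^{(2)}$ we use the sections of $\mathcal O(1)$ that vanish at the first marked point. So the pullback of the Thom class is dual to $[Z]+[U_\Sigma^{(2)}]$. These two cycles give the operators $\gamma\cap$ and $L_\Sigma$.

(b) The class $D:=\ev^*\PD[\Sigma]$ has degree one on the fibers of $p$. By the Leray--Hirsch theorem, for $g\in\H^*(X)$ we can write uniquely $\ev^*g=g_0+g_1D$ with $g_0,g_1\in p^*\H^*(\mathcal L)$. Then $Lg=\ev_!\,g_1$. If $g$ comes from $\H^*(X,\Sigma)$, then $D\,\ev^*g=0$. For any $h\in\H^*(X)$ we get $\ev^*(hg)=h_0\,\ev^*g$, and therefore
\[
L(hg)=\ev_!(h_0g_1)=h\,Lg-\PD[\Sigma]\,\ev_!(h_1g_1).
\]
The last term restricts to zero on $W$.
\end{proof}

\subsection{Morse functions on $\Sigma$ and $X$}\label{sec:morse}

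Fix a Morse function $f_0:\Sigma\to[-\frac12,\frac12]$ that is Morse--Smale for the metric of $J_\Sigma$. Choose Morse functions $h^\pm$ on $X$ that equal $\rho(\pm1+\pi^*f_0)$ on a collar and are Morse--Smale for the metrics of adapted structures $J^\pm$. Let $M^\pm$ be the Morse complex of $-h^\pm$. The function $-h^-$ increases towards $\Sigma$, and $-h^+$ decreases towards $\Sigma$. This gives exact sequences of complexes
\begin{equation}\label{eq:morse}
0\to A\to M^-\to M^-/A\to0,\qquad 0\to M_\Sigma\to M^+\to B\to0,
\end{equation}
in which $A$ and $B$ are spanned by the critical points off $\Sigma$. They compute $\H_*(W)$ and $\H_*(W,\partial W)$. The maps $M^-\to M^-/A$ and $M_\Sigma\to M^+$ induce $\iota^!$ and $\iota_*$.

For a generator $x$ of $A$, let $D^-(x)$ be its descending manifold. For a generator $y$ of $B$, let $D^+(y)$ be its ascending manifold. All of these avoid a fixed collar. We pull back $(h^\pm,J^\pm)$ by generic Hamiltonian diffeomorphisms supported away from $\Sigma$. Then each $D^-(x)\times D^+(y)$ is transverse to the diagonal $X\to X\times X$, to $(\ev_1,\ev_2):U^{(2)}\to X\times X$, and to the restriction of the latter to the diagonal $U\subset U^{(2)}$.

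A map from a closed oriented manifold to $X\times X$ defines a chain map $M^-\to M^+$: one perturbs it slightly and counts preimages of products of descending and ascending manifolds. Let
\[
d,\ \ell:M^-\longrightarrow M^+
\]
be the chain maps defined by the diagonal and by $U^{(2)}$. They induce the identity and $L$ on $\H_*(X)$. Their blocks $\bar d,\bar\ell:A\to B$ induce $j$ and $L_W$, and can be computed without perturbation.

\subsection{Floer data}

Let $S^1=\R/\Z$ and $\omega(X_H,\cdot)=-dH$. We consider finite energy solutions $u:\R\times S^1\to X$ of
\begin{equation}\label{eq:floer}
\partial_su+J_{s,t}(u)\big(\partial_tu-X_{H_{s,t}}(u)\big)=0.
\end{equation}
The input is at $s=+\infty$ and the output is at $s=-\infty$. Signs are given by the usual coherent orientations. We include a proof of the following variant of a standard fact \cite{HS}.

\begin{lemma}\label{lem:small}
Let $h$ be a Morse function on a closed symplectic manifold that is Morse--Smale for the metric of a compatible $J$. Let $\beta:\R\to[0,1]$ be either the constant $1$, or a monotone function equal to $0$ near one end and to $1$ near the other. For small $\epsilon>0$, every solution for $(\epsilon\beta(s)h,J)$ with $\int u^*\omega=0$ is independent of $t$ and regular.
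\end{lemma}

\begin{proof}
Suppose that $u_\nu$ are such solutions with $\epsilon_\nu\to0$ and $\partial_tu_\nu\not\equiv0$. Translate in $s$ so that $|\partial_tu_\nu|$ attains its maximum at $s=0$. The energy is $O(\epsilon_\nu)$, so a subsequence converges in $C^\infty_{\rm loc}$ to a constant. The fields $\partial_tu_\nu$ solve the linearized equations. After normalization, a subsequence of them converges to a nonzero bounded holomorphic map from the cylinder to a tangent space, and such a map is constant. But $\partial_tu_\nu(0,\cdot)$ has mean zero in a chart, a contradiction.

Along a $t$-independent solution, the linearized operator in a unitary frame is $\partial_s+i\partial_t+O(\epsilon)$, with coefficients independent of $t$. It is invertible on sections of mean zero. On $t$-independent sections it is the linearized gradient equation, which is surjective.
\end{proof}

Fix $\epsilon<1/100$ so that the lemma applies to $f_0$ and $h^\pm$, with $\beta\equiv1$ and with one cutoff function in each direction. We also require the $1$-periodic orbits of $f:=\epsilon f_0$ and of $\epsilon h^\pm$ to be constant and nondegenerate.

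For a function $g$ on $\Sigma$, the Hamiltonian vector field of $\rho\,\pi^*g$ is the horizontal lift of $X_g$ plus $gR$. A nondegenerate $H:S^1\times X\to\R$ is \emph{admissible of slope $a$} if $\operatorname{dist}(a,\Z)\geq\epsilon$ and
\[
H=\rho(a+\pi^*f)+\text{constant}
\]
on a collar. Since $|f|\leq\epsilon/2$, its $1$-periodic orbits in the collar are the points of $\Crit f\subset\Sigma$.

\begin{definition}
A \emph{datum} is a family $(H_{s,t},J_{s,t})$ with $J=J_0$ at $z_0:=(0,0)$ such that, on some collar,
\[
J_{s,t}=J_E,\qquad H_{s,t}=\rho\big(a(s)+\beta(s)\pi^*f\big)+b(s).
\]
At each end the family converges, with all derivatives and faster than any exponential, to a limit of one of two kinds.
\begin{enumerate}[(i)]
\item At a \emph{Floer end}, the limiting Hamiltonian $H_\pm$ is admissible, of slope $a_\pm$, and $\beta=1$.
\item At a \emph{closed end}, the limiting Hamiltonian is zero, $\beta=0$, and the limit of $J$ is independent of $t$. Solutions extend smoothly over such an end.
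\end{enumerate}
The function $\beta:\R\to[0,1]$ has total variation at most $2$, and $\beta\equiv1$ if both ends are Floer ends. For the $s$-independent equation, and for the data in Lemma \ref{lem:small}, we drop the condition at $z_0$.
\end{definition}

In the collar we write $u=(v,\xi)$, where $v=\pi\circ u$ and $\xi$ is a section of $v^*E$. Then \eqref{eq:floer} says that $v$ solves the Floer equation for $(\beta f,J_\Sigma)$ and that
\begin{equation}\label{eq:normal}
\nabla_s\xi+i\nabla_t\xi=2\pi\big(a(s)+\beta(s)f(v)\big)\xi.
\end{equation}

\subsection{Symplectic homology and Rabinowitz Floer homology}\label{sec:telescope}

For $k\in\Z$, let $C_k$ be the Floer complex of a nondegenerate Hamiltonian on the completion $\widehat W$ that is linear of slope $k+\frac12$ at infinity. Let $c=c_k:C_{k-1}\to C_k$ be a continuation map. The mapping telescope $F$ is the union of the complexes
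\[
F_l:=\bigoplus_{k\leq l}C_k\oplus\bigoplus_{k<l}\sigma C_k,\qquad\partial(\sigma x)=cx-x-\sigma\partial x,
\]
where $\sigma$ denotes a degree shift. The inclusion $C_l\to F_l$ is a quasi-isomorphism, and $F_l/F_k$ is a model for the cone of the continuation map $C_k\to C_l$. For $k<0\leq l$, this cone computes Rabinowitz Floer homology in the action window $(k+\frac12,l+\frac12)$, and the truncation maps are induced by continuation, see \cite{CFO,CO,Ven}. Thus
\begin{equation}\label{eq:defRFH}
\SH_*(W)=\H_*(F),\qquad\SH_*(\partial W)=\varinjlim_{l\to+\infty}\ \varprojlim_{k\to-\infty}\H_*(F_l/F_k).
\end{equation}

\section{Floer complexes with orbits on $\Sigma$}

\subsection{Intersection numbers}

A \emph{framing} of an admissible Hamiltonian of slope $a$ is an integer $k$ with $|a-k|<1$. So there are two framings. For an orbit $x$, we set $\lambda_k(x):=\int x^*\lambda$ if $x$ is off $\Sigma$, and $\lambda_k(x):=k$ if $x\in\Sigma$. At a closed end we set $k=0$ and $\lambda_k=0$. For a cylinder $u$ with limits $x_\pm$ and framings $k_\pm$, define
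\[
I(u):=\int u^*\omega-\lambda_{k_+}(x_+)+\lambda_{k_-}(x_-).
\]
By \eqref{eq:thom}, this is an integer, and it equals the intersection number with $\Sigma$ when $x_\pm$ are off $\Sigma$. It is additive under Gromov--Floer convergence, with each sphere bubble contributing its area. If $\mathcal A(x):=\lambda_k(x)-\int H(x)\,dt$, the energy of a solution is
\begin{equation}\label{eq:energy}
E(u)=\mathcal A(x_+)-\mathcal A(x_-)+I(u)+\int(\partial_sH)(u)\,ds\,dt.
\end{equation}

We call a Floer end of a solution \emph{costly} if its limit lies on $\Sigma$ and either it is the positive end and $a_+>k_+$, or it is the negative end and $a_-<k_-$.

\begin{lemma}\label{lem:positive}
Let $u$ be a solution for a datum with framed ends.
\begin{enumerate}[(a)]
\item If $u$ is not contained in $\Sigma$, it meets $\Sigma$ in finitely many points, each with positive multiplicity. If $u\cdot\Sigma$ denotes their total multiplicity, closed ends included, then
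\[
I(u)\geq u\cdot\Sigma+\#\{\text{costly ends of }u\}.
\]
\item If $u$ is contained in $\Sigma$, then $\int u^*\omega\geq0$, and so $I(u)\geq k_--k_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Equation \eqref{eq:normal} is a complex linear Cauchy--Riemann equation, so the intersections are isolated and positive. Suppose that the positive end is a Floer end with limit $x_+\in\Crit f$, and put $g=a_++f(x_+)$. Take a unitary frame of $E$ near $x_+$ and the coordinate $z=e^{-2\pi(s+it)}$. Since $v$ converges exponentially, $\zeta:=e^{-2\pi gs}\xi$ solves an equation $\bar\partial\zeta+w\zeta=0$ near $z=0$, with $w\in L^r$ for some $r>2$. Moreover, $\zeta$ is bounded by a power of $|z|^{-1}$. By the similarity principle, $\zeta$ equals $z^{\mu_+}$ times a continuous nowhere vanishing function, for some $\mu_+\in\Z$.

Thus $\xi$ has no zeros for large $s$, and $|\xi|$ is comparable to $e^{2\pi(g-\mu_+)s}$. Since $\xi\to0$, we get $\mu_+\geq\lceil a_+\rceil$. In the same way, at a negative Floer end on $\Sigma$, the section $\xi$ winds like $e^{-2\pi i\mu_-t}$ with $\mu_-\leq\lfloor a_-\rfloor$. Now \eqref{eq:thom} gives
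\[
I(u)=u\cdot\Sigma+(\mu_+-k_+)+(k_--\mu_-),
\]
where a bracket is present only for a Floer end on $\Sigma$. Each bracket is nonnegative, and it is positive if the end is costly.

(b) The map $u$ extends continuously to a sphere, so its area is an integer. It solves the Floer equation for $\beta f$, so $0\leq E(u)\leq\int u^*\omega+4\max|f|$. Hence the area is greater than $-1$.
\end{proof}

\subsection{Chain complexes and chain maps}

Consider a datum with two framed Floer ends, and call $m:=k_--k_+$ its \emph{weight}. We say that it is \emph{allowed} if
\begin{equation}\label{eq:allowed}
m\in\{0,1\}\qquad\text{and}\qquad\lfloor a_-\rfloor-\lfloor a_+\rfloor\geq m.
\end{equation}
For an allowed datum we count the solutions that satisfy
\begin{equation}\label{eq:counted}
I(u)=m,\qquad\text{and in addition }\ u(z_0)\in\Sigma\ \text{ if }m=1.
\end{equation}

\begin{prop}\label{prop:package}
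\begin{enumerate}[(a)]
\item Let $H$ be admissible with framing $k$. For a generic adapted $J_t$, the Floer trajectories with $I=0$ are regular. Whenever they are, their count is a differential on the free module $G(H,k)$ generated by all $1$-periodic orbits of $H$ in $X$.
\item For a generic allowed datum between such ends, the count of \eqref{eq:counted} is a chain map $G(H_+,k_+)\to G(H_-,k_-)$ of even degree. Its homotopy class depends only on the framed ends. A constant datum of weight zero gives the identity. If two data have total weight at most one, their concatenation gives the composition, up to homotopy.
\end{enumerate}
\end{prop}

\begin{proof}
We establish transversality and compactness. The assertions then follow from the usual gluing theorem at nondegenerate orbits in $X$.

\emph{Transversality.} Let $u=(v,\xi)$ be a solution of \eqref{eq:counted} that is contained in the collar. Both limits lie on $\Sigma$, so $u$ has area $I(u)-m=0$, and hence so does $v$. By Lemma \ref{lem:small}, $v$ is a regular gradient line. The linearized operator at $u$ is block triangular. One diagonal block is the operator at $v$. In a parallel frame, the other is
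\[
\partial_s+i\partial_t-2\pi\big(a(s)+f(v(s))\big).
\]
On the Fourier mode $e^{-2\pi i\mu t}$, this operator has a kernel exactly when $a_+<\mu<a_-$, and a cokernel exactly when $a_-<\mu<a_+$. By \eqref{eq:allowed} it is surjective, and for $m=1$ its kernel contains a nowhere vanishing section. So $u$ is regular, and the constraint at $z_0$ is cut out transversely.

Every other solution maps an open set to the complement of the collar. In (a), such solutions become regular after a perturbation of $J_t$ outside the collar \cite{FHS}. In (b), we perturb $H_{s,t}$ outside the collar, over the whole cylinder and with rapid decay. These perturbations give arbitrary inhomogeneous terms on an open subset of the domain. By unique continuation, the universal moduli space is smooth and evaluation at $z_0$ is a submersion on it. So for generic data, and generic paths of data, all solutions that leave the collar are cut out transversely, and evaluation at $z_0$ is transverse both to $\Sigma$ and to $\ev:U\to X$.

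\emph{Compactness.} By \eqref{eq:energy} the energy is bounded. A Gromov--Floer limit consists of a principal component $u$, Floer trajectories, and sphere bubbles. By Lemma \ref{lem:positive} every cylinder has $I\geq0$, and every nonconstant sphere contributes at least $1$. If $m=0$, there are no bubbles and every cylinder has $I=0$. This also covers (a).

Let $m=1$. If $u(z_0)\in\Sigma$, then $I(u)\geq1$ by Lemma \ref{lem:positive}, whether or not $u$ lies in $\Sigma$. So $u$ satisfies \eqref{eq:counted}, the trajectories have $I=0$, and there are no bubbles.

If $u(z_0)\notin\Sigma$, a bubble must form at $z_0$. Then all cylinders have $I=0$, and the only nonconstant sphere is a $J_0$-line through $u(z_0)$. The component $u$ leaves the collar, since otherwise its projection to $\Sigma$ would have area $-1$, contradicting Lemma \ref{lem:positive}.(b). Let $c_1$ be the Chern number of the line. The relevant component of $U$ has dimension $2n+2c_1-4$. So the pairs consisting of $u$ and a line through $u(z_0)$ form a manifold of dimension $\operatorname{ind}(u)+2c_1-4$. The original moduli space has dimension at least $\operatorname{ind}(u)+2c_1-2$. For a path of data both numbers increase by one. Hence this case does not occur for moduli spaces of dimension at most one.

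When the neck of a concatenation is stretched, there are two principal components. The one that does not carry the constraint has weight zero, so it has $I\geq0$, and the same argument applies.
\end{proof}

Let $\FC(H)$ be the span of the orbits of $H$ off $\Sigma$, with the corresponding block of the differential. It does not depend on the framing.

\begin{lemma}\label{lem:structure}
\begin{enumerate}[(a)]
\item $\FC(H)$ is a subcomplex of $G(H,k)$ if $a<k$, and a quotient complex if $a>k$. If $a_+-k_+$ and $a_--k_-$ have the same sign, then the maps and homotopies of Proposition \ref{prop:package} respect this structure, and the maps induce isomorphisms on the complexes spanned by $\Crit f$.
\item $\FC(H)$ is the Floer complex of a Hamiltonian of slope $a$ on $\widehat W$. For a datum of weight zero with $a'(s)\leq0$, the block $\FC(H_+)\to\FC(H_-)$ is a continuation map on $\widehat W$.
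\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{lem:positive}, a solution of \eqref{eq:counted} that is not contained in $\Sigma$ has no costly end. This gives the assertions on subcomplexes and quotients. When the signs agree, it also shows that every counted solution with both limits on $\Sigma$ is contained in $\Sigma$. These solutions are the parametrized gradient lines of $f$. The rigid ones are constant, so the induced map is diagonal with entries $\pm1$.

(b) A solution with limits off $\Sigma$ has $I=0$ exactly when it avoids $\Sigma$. Subtract $b(s)$ from the Hamiltonian. On the collar we then have $\partial_sH\leq0$. Along its boundary we have $\lambda(X_H)=H$ and $d\rho(X_H)=0$, and $\lambda\circ J$ is a positive multiple of $d\rho$. The integrated maximum principle \cite[Lemma 7.2]{AS} shows that the solution does not enter the interior of the collar.

On $\widehat W$, continue the Hamiltonian beyond this hypersurface as $\rho(a(s)+\chi(\log\rho)\pi^*f)$, where $\chi$ decreases from $1$ to $0$ with $\chi'\geq-1$. This creates no new orbits. The same principle applies on $\widehat W$, so the moduli spaces coincide.
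\end{proof}

\subsection{Crossing an integer slope}

When the slope crosses an integer, the homology of $\FC(H)$ changes. The homology of $G(H,k)$ does not.

\begin{prop}\label{prop:crossing}
If $k-1<a_+<k<a_-<k+1$, then the weight zero map $G(H_+,k)\to G(H_-,k)$ is a chain homotopy equivalence.
\end{prop}

\begin{proof}
Between slopes on the same side of $k$, data in both directions are allowed, so they give homotopy equivalences. It therefore suffices to treat one convenient pair of Hamiltonians. Put $\eta=1/100$.

Take an admissible Hamiltonian that equals $\rho(k-\frac12+\pi^*f)$ on $\{\rho\geq\frac12\}$. Shrink the complement of this region by the Liouville flow, scaling $\lambda$ and the Hamiltonian by the same small factor, and extend by the same formula. The actions of the orbits off $\Sigma$ are multiplied by this factor. We obtain $H_+$ whose orbits off $\Sigma$ have action in $(-\eta,\eta)$. An orbit $x\in\Crit f$ has action $\frac12-f(x)$.

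Next let $g(\rho)$ vanish outside a very thin collar and satisfy $0\leq g'\leq1$, with $g'=1$ near $\rho=1$. The function $H_++g(\rho)$ has slope $k+\frac12$. Its new orbits are $k$-fold fiber circles over $\Crit f$, with action $\rho(\frac12-f)-g(\rho)$. A small perturbation near them gives an admissible $H_-$ with $\max|H_--H_+|<\eta$. All actions of $H_\pm$ lie in $(-\eta,\frac12+\eta)$.

Now consider any family $(H_{s,t},J_{s,t})$ whose ends are among these two, with $\int\max|\partial_sH|\,ds<2\eta$. We impose no condition near $\Sigma$. By \eqref{eq:energy}, every solution has $I>-\frac12-4\eta$, and hence $I\geq0$. So solutions with $I=0$ cannot bubble, and they break only into pieces with $I=0$. Transversality can now be achieved by perturbing everywhere in $X$. Thus such families define chain maps in both directions, and paths of them define homotopies.

Apply this to small perturbations of the linear interpolations from $H_+$ to $H_-$ and back. The first can be taken to be an allowed datum. Both concatenations are connected to the constant families within the class just described. So the two maps are homotopy inverse.
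\end{proof}

\section{The periodicity operator}

\subsection{Homotopy Cartesian squares}

For each $k\in\Z$, choose an admissible $H_k$ of slope $k+\frac12$ and an adapted $J_t$ that is regular for both framings. Put
\[
C_k:=\FC(H_k),\qquad P_k:=G(H_{k-1},k),\qquad Q_k:=G(H_k,k).
\]
Then $C_{k-1}$ is a subcomplex of $P_k$, and $C_k$ is a quotient of $Q_k$. Choose a generic datum from $H_{k-1}$ to $H_k$ with $a'(s)\leq0$. It is allowed for the three framings $(k_+,k_-)=(k,k)$, $(k,k+1)$ and $(k-1,k)$. These give chain maps
\[
\kappa_k:P_k\to Q_k,\qquad S^P_k:P_k\to P_{k+1},\qquad S_k^Q:Q_{k-1}\to Q_k.
\]
By Lemma \ref{lem:structure}.(b), the block $c_k:C_{k-1}\to C_k$ of $\kappa_k$ is a continuation map. We use these $C_k$ and $c_k$ to form the telescope of Section \ref{sec:telescope}. The maps $S_k^P$ and $S^Q_k$ have the same block
\[
S=S_k:C_{k-1}\longrightarrow C_k.
\]
It counts the solutions whose only intersection with $\Sigma$ is a simple one at $z_0$.

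By Proposition \ref{prop:package}, the maps $S^Q_{k+1}\kappa_k$ and $\kappa_{k+1}S_k^P$ from $P_k$ to $Q_{k+1}$ are homotopic. Choose a homotopy $\tilde h$, and let $h:C_{k-1}\to C_{k+1}$ be its block. Then $\partial h+h\partial=Sc-cS$. Hence
\[
Tx:=Sx,\qquad T(\sigma x):=\sigma Sx+hx
\]
defines a chain map $T:F\to F$ with $T(F_l)\subset F_{l+1}$.

\begin{prop}\label{prop:square}
For all $k<l$, the map $T:F_l/F_k\to F_{l+1}/F_{k+1}$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
By the five lemma we may assume that $k=l-1$. The cone of this map is then the total complex of the homotopy commutative square
\[
\begin{array}{ccc}
C_{l-1}&\xrightarrow{\ c\ }&C_l\\
{\scriptstyle S}\big\downarrow&&\big\downarrow{\scriptstyle S}\\
C_l&\xrightarrow{\ c\ }&C_{l+1}.
\end{array}
\]
The same total complex is the cone of the map $\Cone(S_l)\to\Cone(S_{l+1})$ given by $c$ and $h$. By construction, this map factors as
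\[
\Cone(S_l)\hookrightarrow\Cone(S_l^P)\xrightarrow{(\kappa_l,\kappa_{l+1},\tilde h)}\Cone(S^Q_{l+1})\twoheadrightarrow\Cone(S_{l+1}).
\]
By Lemma \ref{lem:structure}.(a), the cokernel of the first arrow and the kernel of the last are cones of isomorphisms, so they are acyclic. The middle arrow is a quasi-isomorphism by Proposition \ref{prop:crossing}. Hence the total complex is acyclic.
\end{proof}

\subsection{The operator at slope zero}

\begin{prop}\label{prop:pss}
There are chain homotopy equivalences $\Phi:A\to C_{-1}$ and $\Psi:C_0\to B$, of degrees $-n$ and $n$, such that $\Psi c_0\Phi$ is homotopic to $\bar d$ and $\Psi S_0\Phi$ is homotopic to $\bar\ell$.
\end{prop}

\begin{proof}
We follow the gluing scheme of \cite{PSS} and use the framing $0$ at all ends. Then every cylinder has $I\geq0$ by Lemma \ref{lem:positive}. The solutions counted below have a closed end outside the collar, so transversality is achieved as in Proposition \ref{prop:package}.

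\emph{Step 1: the maps $\Phi$ and $\Psi$.} Take a generic datum whose positive end is closed and whose negative end is $H_{-1}$. Let $\Phi(x)$ count the solutions with $I=0$ and $u(+\infty)\in D^-(x)$. No bubbles occur. A negative end on $\Sigma$ would be costly, so these solutions and their broken limits avoid $\Sigma$. Hence $\Phi$ is a chain map to $C_{-1}$.

The same construction works for every admissible Hamiltonian of slope in $(-1,0)$. Up to homotopy, it is independent of the datum and commutes with the weight zero maps, which are homotopy equivalences on the complexes $\FC$. For $(\epsilon h^-,J^-)$ and the datum of Lemma \ref{lem:small}, all solutions with $I=0$ are regular reparametrized gradient lines. In that case $\Phi$ is diagonal with entries $\pm1$. So $\Phi$ is always a homotopy equivalence.

Dually, $\Psi$ counts the solutions with positive end $H_0$, closed negative end, $I=0$ and $u(-\infty)\in D^+(y)$. Comparison with $(\epsilon h^+,J^+)$ shows that it is a homotopy equivalence.

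\emph{Step 2: gluing.} For a datum with two closed ends, consider the solutions with $u(+\infty)\in D^-(x)$ and $u(-\infty)\in D^+(y)$. Let $N_0:A\to B$ count those of area zero. Let $N_1:A\to B$ count those of area one with $u(z_0)\in\Sigma$. Concatenate the data defining $\Phi$, $c_0$ and $\Psi$, with long necks. We claim that then
\[
N_0=\Psi c_0\Phi,\qquad N_1=\Psi S_0\Phi.
\]
By the gluing theorem, it is enough to identify the limits as the necks become infinitely long. For $N_0$, all components have $I=0$ and there are no bubbles. As in Step 1, they avoid $\Sigma$.

For $N_1$, suppose first that the middle principal component lies in $\Sigma$. The part of the limit before it connects $D^-(x)$ to $\Sigma$. It therefore contains a bubble, or a cylinder not contained in $\Sigma$ whose negative end is costly. So it contributes at least $1$ to the total value of $I$. For the same reason, the part after it contributes at least $1$. This is impossible, since the total is $1$.

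Thus the middle component is not contained in $\Sigma$. It meets $\Sigma$ at $z_0$ or carries a bubble there, and this accounts for the whole total. The remaining components have $I=0$ and no bubbles, so they avoid $\Sigma$. A bubble at $z_0$ is excluded by the dimension count in Proposition \ref{prop:package}. This proves the claim.

\emph{Step 3: removing the Hamiltonian.} Join the concatenated datum to the datum $(0,J_0)$ by a generic path. For $N_0$ there is no bubbling. Suppose that a bubble occurs for $N_1$. Then there is exactly one nonconstant sphere, and the principal component has area zero. The principal component is not contained in $\Sigma$, because otherwise both closed ends would need a bubble. So it avoids $\Sigma$, and the bubble is a line attached at $z_0$. This has codimension two. At the datum $(0,J_0)$, the required transversality was arranged in Section \ref{sec:morse}. Hence $N_0$ and $N_1$ change only by chain homotopies.

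For the datum $(0,J_0)$, the solutions of area zero are the constants in $D^-(x)\cap D^+(y)$, so $N_0=\bar d$. A solution counted by $N_1$ is a parametrized line that is not contained in $\Sigma$. Such a line meets $\Sigma$ exactly once. The condition $u(z_0)\in\Sigma$ thus determines the parametrization from the two marked points $\pm\infty$. So these solutions correspond to the points of $U^{(2)}\setminus U$ that are mapped to $D^-(x)\times D^+(y)$. The correspondence preserves the complex orientations, because the intersection with $\Sigma$ is positive. The diagonal $U$ has codimension two and does not contribute. Hence $N_1=\bar\ell$.
\end{proof}

\section{Floer Gysin exact sequence}

\subsection{Proof of Theorem \ref{thm:SH}}

For chain maps $\phi,\psi:A'\to B'$, define a complex of $\Z[T]$-modules, with an increasing filtration, by
\[
\cK(\phi,\psi):=\Cone\big(T\phi-\psi:A'[T]\to B'[T]\big),\qquad
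\cK_l:=\bigoplus_{i\leq l}B'T^i\oplus\bigoplus_{i<l}\sigma A'T^i.
\]
For $\cK=\cK(c_0,S_0)$, consider the map $\varphi:\cK\to F$ given by
\[
\varphi(yT^i)=T^iy,\qquad\varphi(\sigma xT^i)=T^{i+1}(\sigma x),\qquad x\in C_{-1},\ y\in C_0.
\]
It is $\Z[T]$-linear and filtered. It is a chain map because $\partial T(\sigma x)=T(cx)-Sx-T(\sigma\partial x)$. On $\cK_0=C_0$ it is the quasi-isomorphism $C_0\to F_0$. For $l\geq1$ we have $\cK_l/\cK_{l-1}=\Cone(c_0)=F_0/F_{-1}$, and $\varphi$ induces
\[
T^l:F_0/F_{-1}\longrightarrow F_l/F_{l-1}.
\]
This is a quasi-isomorphism by Proposition \ref{prop:square}. Therefore $\varphi:\cK_l\to F_l$ is a quasi-isomorphism for every $l\geq0$.

Composing both $\phi$ and $\psi$ with the same quasi-isomorphism, on either side, changes $\cK(\phi,\psi)$ by a filtered $\Z[T]$-linear quasi-isomorphism. Changing $\phi$ and $\psi$ by chain homotopies changes it by a filtered $\Z[T]$-linear isomorphism. By Proposition \ref{prop:pss} we may therefore take, from now on,
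\[
\cK=\cK(\bar d,\bar\ell),\qquad\text{so that}\qquad\SH_{*-n}(W)\cong\H_*(\cK).
\]
The long exact sequence of this cone is the sequence in Theorem \ref{thm:SH}.

For the last assertion, let $\cK':=\cK\otimes_{\Z[T]}\Z[T,T^{-1}]$, filtered by the same formula with $i\in\Z$. For $0\leq k<l$ we have $\cK'_l/\cK'_k=\cK_l/\cK_k$, and hence
\begin{equation}\label{eq:windows}
\H_*(\cK'_l/\cK'_k)\cong\H_{*-n}(F_l/F_k).
\end{equation}
These isomorphisms commute with $T$ and with the truncation maps. On both sides, $T$ is an isomorphism from the window $(k,l)$ to the window $(k+1,l+1)$. On the right this is Proposition \ref{prop:square}. Conjugating by a large power of $T$, we extend \eqref{eq:windows} to all $k<l$, with the same compatibilities.

The complex $\cK'_l$ is finitely generated and free over the Noetherian ring $\Z[T^{-1}]$, and $\cK_k'=T^{k-l}\cK_l'$. By the Artin--Rees lemma,
\[
\varprojlim_k\H_*(\cK'_l/\cK'_k)\cong\H_*\big(\cK'_l\otimes_{\Z[T^{-1}]}\Z[\![T^{-1}]\!]\big).
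\]
We take the direct limit over $l$ and use \eqref{eq:defRFH}. Since $\Lambda$ is flat over $\Z[T]$, we obtain
\begin{equation}\label{eq:RFH}
\SH_{*-n}(\partial W)\cong\H_*(\cK\otimes_{\Z[T]}\Lambda)\cong\SH_{*-n}(W)\otimes_{\Z[T]}\Lambda.
\end{equation}
This completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:gysin}}

A subscript $\Lambda$ denotes the tensor product with $\Lambda$ over $\Z$. The chain map
\[
\Theta:=Td-\ell:M^-_\Lambda\longrightarrow M^+_\Lambda
\]
induces $T-L$ on $\H_*(X;\Lambda)$. This operator has the inverse $\sum_{i\geq0}T^{-i-1}L^i$, so $\Theta$ is a quasi-isomorphism. The second sequence in \eqref{eq:morse} gives a short exact sequence
\[
0\longrightarrow(M_\Sigma)_\Lambda\longrightarrow\Cone\big(\Theta:A_\Lambda\to M^+_\Lambda\big)\longrightarrow\cK\otimes_{\Z[T]}\Lambda\longrightarrow0.
\]
For the middle term, we have quasi-isomorphisms
\[
\Cone\big(\Theta:A_\Lambda\to M^+_\Lambda\big)\xleftarrow{(\mathrm{id},\Theta)}\Cone\big(A_\Lambda\hookrightarrow M^-_\Lambda\big)\longrightarrow(M^-/A)_\Lambda.
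\]
So its homology is $\H_{*-2}(\Sigma;\Lambda)$. Under this identification, the first map of the short exact sequence induces $\iota^!(T-L)^{-1}\iota_*$. Multiplying this map by the unit $-T$ does not affect exactness. Together with \eqref{eq:RFH}, this gives the long exact sequence and (a). Since $-\iota^!\iota_*$ is the cap product with $e_Y$, part (b) follows from Lemma \ref{lem:lines}.(a). \qed

\begin{remark}\label{rem:contractible}
As in \cite{BKK}, let $m_W\geq0$ generate the kernel of the map $\Z\to\pi_1(W)$ given by the fiber of $Y$. The telescope splits according to free homotopy classes, and $\H_*(F_l/F_{l-1})$ lies in the class of the $l$-fold fiber.

If $m_W=1$, the noncontractible summands are acyclic and can be discarded. Under (H), what remains is $\Z$-graded, and the index formula shows that $S$ has degree $2(\tau_X-K)/K$. Taking the limits in \eqref{eq:defRFH} degree by degree then replaces $\Lambda$ by $\Z[T,T^{-1}]$.

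If $m_W\neq1$, there are no lines. Indeed, a line not contained in $\Sigma$ contracts the fiber in $W$, and a line in $\Sigma$ can be moved off $\Sigma$ by a section of $\mathcal O(1)$. So $\ell=0$, and $\cK'$ is the direct sum of its graded pieces. By the five lemma, the pieces with $l\in m_W\Z$ project isomorphically onto the contractible part in \eqref{eq:windows}. Thus Theorem \ref{thm:gysin} holds for the contractible part, with $\Lambda$ replaced by its subring of series in the powers of $T^{m_W}$.
\end{remark}

\subsection{Proofs of corollaries}\label{sec:cor}

We use cohomological notation. Let $i:\H^*(X,\Sigma)\to\H^*(X)$ and $r:\H^*(X)\to\H^*(W)$ be the natural maps, so that $j=ri$ and $L_W=rLi$.

\subsubsection*{Proof of Corollary \ref{cor:vanishing}}

If (i) holds, then $Tj-L_W$ is an isomorphism of $\F[T]$-modules. Setting $T=0$ gives (ii). Condition (iii) says that $L_W[\pt]\neq0$, so it follows from (ii).

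Assume (iii). The operator $L$ is symmetric for the intersection pairing. So there is $a\in\H^*(X,\Sigma)$ such that $L_Wa$ has a nonzero component in $\H^0(W)$. Then $L_Wa$ is invertible in the ring $\im r$. By Lemma \ref{lem:lines}.(b), we may assume that $L_Wa=1$. The class $ia$ is nilpotent because $\H^0(X,\Sigma)=0$. Using the same lemma again, we find
\[
(Tj-L_W)\sum_{\nu\geq0}T^\nu(ia)^\nu a=\sum_{\nu\geq0}\big(T^{\nu+1}(ja)^{\nu+1}-T^\nu(ja)^\nu\big)=-1.
\]
So $1\in\H^0(W)$ is mapped to zero in $\SH_*(W)$. By Step 1 of Proposition \ref{prop:pss}, its image is the unit of symplectic homology up to sign. This proves (i).

Finally, (ii) implies that $r$ is onto. Hence $L_W$ is an isomorphism of $\H^*(W)$-modules from the dual of $\H^*(W)$ to $\H^*(W)$. A connected graded algebra with this property is a Poincar\'e duality algebra. \qed

\subsubsection*{Proof of Corollary \ref{cor:invertible}}

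A subcritical Weinstein domain has vanishing symplectic homology \cite{Cie}, and it has the homotopy type of a complex of dimension less than $n$. So it satisfies the more general hypotheses, which we now assume. By Corollary \ref{cor:vanishing}, $L_W$ is an isomorphism. Hence $i$ is injective and $r$ is surjective. It follows that the pushforward $\iota_!:\H^{*-2}(\Sigma)\to\H^*(X)$ is injective.

Put $e=-e_Y$, and let $V\subset\H^*(\Sigma)$ be the kernel of $e\cup=\iota^*\iota_!$. Since $j=0$, we have $\ker\iota^*=\im i\subset\ker r=\im\iota_!$. So the equation $\iota_!\theta a=ia$ defines an isomorphism $\theta:\H^*(X,\Sigma)\to V$ of degree $-2$. Let $\langle\cdot,\cdot\rangle$ be the duality pairing between $\H^*(W)$ and $\H^*(X,\Sigma)$. Define $\Gamma:\H^*(X,\Sigma)\to\H^*(W)$ by $\langle\Gamma a,b\rangle=\int_\Sigma\gamma\,\theta a\,\theta b$. Lemma \ref{lem:lines}.(a) gives
\begin{equation}\label{eq:form}
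\int_\Sigma L_\Sigma(\theta a)\,\theta b=\langle(L_W-\Gamma)a,b\rangle.
\end{equation}

For homogeneous $a$ and $b$, the number $\langle\Gamma a,b\rangle$ vanishes unless $\deg a+\deg b\leq2n+2$. So $\Gamma$ lowers degrees by at most $2$. By Lemma \ref{lem:lines}.(b), $L_W^{-1}$ is multiplication by the class $L_W^{-1}(1)\in\H^*(X,\Sigma)$. Since $\H^k(X,\Sigma)\cong\H_{2n-k}(W)$ vanishes for $k\leq2$, the map $L_W^{-1}$ raises degrees by at least $3$. Thus $\Gamma L_W^{-1}$ is nilpotent. Hence $L_W-\Gamma$ is invertible, and \eqref{eq:form} is a nondegenerate bilinear form on $V$.

The moduli space of lines in $\Sigma$ is compact and regular, so it computes the Gromov--Witten invariants of area one. By the divisor axiom,
\[
e*x=e\cup x+q\,L_\Sigma x+O(q^2).
\]
Suppose that $e*x=0$, where $x=x_0+qx_1+\cdots$ and $x_0\neq0$. Then $x_0\in V$ and $L_\Sigma x_0=-e\cup x_1$. The class $e\cup x_1$ pairs trivially with $V$, which contradicts the nondegeneracy of \eqref{eq:form}. So quantum multiplication by $e$ is injective, and therefore bijective. \qed

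\subsubsection*{Proof of Corollary \ref{cor:twist}}

The reduction is the one used in \cite{BKK}. The prequantization bundle over $(X,\PD[\Sigma])$ is the open book with page $W$ whose monodromy is the fibered Dehn twist \cite[Theorem 6.3]{CDvK}. If the twist is trivial, this contact manifold is filled by the subcritical Weinstein domain $W\times D^2$. We apply Corollary \ref{cor:invertible} to this filling, with $X$ in the role of $\Sigma$. \qed

\section{Some computations}

\subsection{Complements of projective hypersurfaces}

Let $\Sigma\subset\CP^n$, $n\geq2$, be a smooth hypersurface of degree at least two. No sphere has intersection number one with $\Sigma$, so $\ell=0$. The cone of $\bar d$ computes $\H_{*-1}(Y)$, and \eqref{eq:RFH} gives
\[
\SH_*(\partial W)\cong\H_{*+n-1}(Y;\Lambda).
\]
This agrees with the degeneration result \cite[Corollary 1.2]{GP}.

For degree $n$, it disagrees with the rational vanishing stated in Section 6.2.4 of the arXiv version of \cite{BKK}. The discrepancy appears to lie in the scalar term used there. With $-n\cdot n!$ in place of $n!$, in our notation, the matrices in that section give the rank of $\H_*(Y;\Q)$. None of our proofs depends on the Floer-theoretic results of \cite{BKK}.

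\subsection{Cotangent bundles of complex projective spaces}

Let $X=\CP^m\times\CP^m$, and let $\Sigma$ be a smooth divisor of bidegree $(1,1)$. Then $W$ is a disk cotangent bundle of $\CP^m$. The hyperplane classes $h_1,h_2$ satisfy $h_1=-h_2$ on $W$. The class $L[\pt]$ is dual to $h_1^m+h_2^m$, which restricts to $(1+(-1)^m)h_1^m$ on $W$. By Corollary \ref{cor:vanishing}, $\SH_*(T^*\CP^m;\F)$ vanishes exactly when $m$ is even and $\operatorname{char}\F\neq2$. For $m=2$ this recovers Seidel's vanishing result, discussed in \cite[Section 6.3]{BKK}.

For $m=1$ we have $L[\pt]=[\Sigma]$, $L[\Sigma]=2[X]$ and $L[X]=0$. Hence
\[
\delta[\Sigma]=-2[\pt]-2T^{-1}[\Sigma],\qquad\delta[\pt]=-2T^{-1}[\pt]-2T^{-2}[\Sigma].
\]
After replacing $T$ by $-T$, this is the map found in \cite[Section 6.1]{BKK}. There the last term comes from a sphere of area two in $\Sigma$, whereas here it comes from $L^2$.

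\subsection{An anticanonical curve in the blow-up of $\CP^2$}\label{sec:blowup}

Let $X$ be the one-point blow-up of $\CP^2$ with $[\omega]=c_1^{TX}$, and let $\Sigma$ be a smooth anticanonical curve. Then $K=\tau_X=1$, and $\Sigma$ is a torus with $\Sigma\cdot\Sigma=8$. The self-intersection of a line is odd. It is at least $-1$ by adjunction, and at most $1/8$ by the Hodge index theorem. So the only line is the exceptional sphere $\mathcal E$. Thus $Lx=(x\cdot\mathcal E)[\mathcal E]$ on $\H_2(X)$, and $L$ vanishes in the other degrees. It follows that $\delta$ vanishes on $\H_0(\Sigma)\oplus\H_1(\Sigma)$ and that
\[
\delta[\Sigma]=-\big(8+T^{-1}-T^{-2}+T^{-3}-\cdots\big)[\pt]=-\frac{8T+9}{T+1}\,[\pt].
\]
The kernel of $\delta$ is free, so Theorem \ref{thm:gysin} gives
\[
\SH_*(\partial W)\cong\Lambda^6\oplus\Lambda/(8T+9)\cong\Lambda^6\oplus\Q_2,
\]
where $T^{-1}$ acts on the field $\Q_2$ of $2$-adic numbers by $-8/9$.

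This abelian group is nonzero and torsion-free. On the other hand, the quantum product of $\Sigma$ is classical. For $c\in\Z$, the homology of the cone of $x\mapsto e_Y\cap x+cT^{-1}x$ has elements of order $8$ if $c=0$, and it is a torsion group if $c\neq0$. So a connecting map of the form obtained in \cite{BKK} under (H) cannot exist here.

\begin{thebibliography}{CDvK14}
\small

\bibitem[AS10]{AS} M.~Abouzaid and P.~Seidel, \emph{An open string analogue of Viterbo functoriality}, Geom. Topol. 14 (2010).

\bibitem[BKK23]{BKK} J.~Bae, J.~Kang and S.~Kim, \emph{Rabinowitz Floer homology for prequantization bundles and Floer Gysin sequence}, arXiv:2311.17866.

\bibitem[Bei78]{Bei} A.~Beilinson, \emph{Coherent sheaves on $\mathbb P^n$ and problems of linear algebra}, Funct. Anal. Appl. 12 (1978).

\bibitem[BJ13]{BJ} P.~Biran and Y.~Jerby, \emph{The symplectic topology of projective manifolds with small dual}, Int. Math. Res. Not. (2013), arXiv:1107.0174.

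\bibitem[Bla26]{Bla} K.~Blakey, \emph{Ample divisor complements, Floer spectra, and relative Gromov--Witten theory}, arXiv:2601.08506.

\bibitem[CDvK14]{CDvK} R.~Chiang, F.~Ding and O.~van Koert, \emph{Open books for Boothby--Wang bundles, fibered Dehn twists and the mean Euler characteristic}, J. Symplectic Geom. 12 (2014).

\bibitem[Cie02]{Cie} K.~Cieliebak, \emph{Handle attaching in symplectic homology and the chord conjecture}, J. Eur. Math. Soc. 4 (2002).

\bibitem[CFO10]{CFO} K.~Cieliebak, U.~Frauenfelder and A.~Oancea, \emph{Rabinowitz Floer homology and symplectic homology}, Ann. Sci. \'Ec. Norm. Sup\'er. 43 (2010).

\bibitem[CO20]{CO} K.~Cieliebak and A.~Oancea, \emph{Multiplicative structures on cones and duality}, arXiv:2008.13165.

\bibitem[DL19]{DL} L.~Diogo and S.~Lisi, \emph{Symplectic homology of complements of smooth divisors}, J. Topol. 12 (2019).

\bibitem[FHS95]{FHS} A.~Floer, H.~Hofer and D.~Salamon, \emph{Transversality in elliptic Morse theory for the symplectic action}, Duke Math. J. 80 (1995).

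\bibitem[GP20]{GP} S.~Ganatra and D.~Pomerleano, \emph{Symplectic cohomology rings of affine varieties in the topological limit}, Geom. Funct. Anal. 30 (2020), arXiv:1811.03609.

\bibitem[GS26]{GS} E.~Gathercole and B.~Simeonov, \emph{On the symplectic cohomology of orbifold divisor complements}, arXiv:2611.14449.

\bibitem[Gat02]{Gat} A.~Gathmann, \emph{Absolute and relative Gromov--Witten invariants of very ample hypersurfaces}, Duke Math. J. 115 (2002).

\bibitem[GSZ21]{GSZ} H.~Geiges, K.~Sporbeck and K.~Zehmisch, \emph{Subcritical polarisations of symplectic manifolds have degree one}, arXiv:2101.02068.

\bibitem[HS95]{HS} H.~Hofer and D.~Salamon, \emph{Floer homology and Novikov rings}, in: The Floer Memorial Volume, Birkh\"auser, 1995.

\bibitem[MS12]{MS} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.

\bibitem[PSS96]{PSS} S.~Piunikhin, D.~Salamon and M.~Schwarz, \emph{Symplectic Floer--Donaldson theory and quantum cohomology}, in: Contact and Symplectic Geometry, Cambridge Univ. Press, 1996.

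\bibitem[PS23]{PS1} D.~Pomerleano and P.~Seidel, \emph{The quantum connection, Fourier--Laplace transform, and families of $A_\infty$-categories}, arXiv:2308.13567.

\bibitem[PS24]{PS2} D.~Pomerleano and P.~Seidel, \emph{Symplectic cohomology relative to a smooth anticanonical divisor}, arXiv:2408.09039.

\bibitem[Sie11]{Sie} R.~Siefring, \emph{Intersection theory of punctured pseudoholomorphic curves}, Geom. Topol. 15 (2011).

\bibitem[Ueb19]{Ueb} P.~Uebele, \emph{Periodic Reeb flows and products in symplectic homology}, J. Symplectic Geom. 17 (2019).

\bibitem[Ven18]{Ven} S.~Venkatesh, \emph{Rabinowitz Floer homology and mirror symmetry}, J. Topol. 11 (2018).

\bibitem[Zho21]{Zho1} Z.~Zhou, \emph{Symplectic fillings of asymptotically dynamically convex manifolds I}, J. Topol. 14 (2021).

\bibitem[Zho26]{Zho2} Z.~Zhou, \emph{Symplectic $\CP^n$ recognition and filling rigidity via Rabinowitz Floer homology}, arXiv:2611.23833.

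\end{thebibliography}

\end{document}
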